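\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qpb}{\overline{\mathbb Q}_p}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Bb}{\mathbb B}
\newcommand{\af}{\mathfrak a}
\newcommand{\bfr}{\mathfrak b}
\newcommand{\cf}{\mathfrak c}
\newcommand{\gf}{\mathfrak g}
\newcommand{\mf}{\mathfrak m}
\newcommand{\nf}{\mathfrak n}
\newcommand{\Pf}{\mathfrak P}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Jac}{Jac}
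\DeclareMathOperator{\diag}{diag}

\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem*{Corollary*}{Corollary}
\newtheorem{Theorem}[subsubsection]{Theorem}
\newtheorem{Proposition}[subsubsection]{Proposition}
\newtheorem{Lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[subsubsection]{Definition}

\title{Chabauty--Kim loci and Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim's conjecture predicts that a $p$-adic point of the thrice-punctured line which lies in the image of the Selmer scheme of $\Z[1/S]$ at every level is an $S$-integral point. We prove, for every $S$ and every $p\notin S$, that such a point is \emph{modular}: infinitely many of the hypergeometric Galois representations attached to it are local components of Hilbert newforms. In particular they occur in abelian varieties over number fields. No conjecture on periods or Selmer groups is assumed.

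We deduce that Kim's conjecture for the thrice-punctured line is equivalent to a statement about the splitting of $p$ in the resulting Hecke fields. We do not prove that statement.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Selmer scheme images and Kim's conjecture}\label{sec:setup}

Let $X=\mathbb P^1\smallsetminus\{0,1,\infty\}$, let $S$ be a finite set of primes, and let $p\notin S$. Since $X(\Z_2)$ is empty, we take $p$ odd. Let $U_k$ be the level $k$ quotient of the $\Qp$-prounipotent \'etale fundamental group of $X$ at the tangential base point $\vec{01}$. Put $T=S\cup\{p\}$ and $\Sel_k=H^1_f(G_{\Q,T};U_k)$. The maps
\[
X(\Zp)\xrightarrow{\ j_p\ }H^1_f(G_{\Qp};U_k)\xleftarrow{\ \loc_p\ }\Sel_k
\]
define the \emph{Chabauty--Kim loci}
\[
X(\Zp)_{S,k}=j_p^{-1}\big(\loc_p(\Sel_k)\big),\qquad X(\Zp)_{S,\infty}=\bigcap_k X(\Zp)_{S,k}.
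\]
Here $\loc_p(\Sel_k)$ is the image of a morphism of schemes, so Selmer classes with coefficients in finite extensions of $\Qp$ are allowed. The loci contain $X(\Z[1/S])$ and are finite for large $k$ (\cite{Kim}). Kim's conjecture (\cite[\S\S 3.1, 8.1]{BDCKW}) therefore amounts to the equality
\[
X(\Zp)_{S,\infty}=X(\Z[1/S]).
\]
Our results apply equally to the smaller loci obtained by imposing further local conditions away from $p$.

\subsection{Previous work}

Corwin and Dan-Cohen \cite{CDC} identify $\loc_p$, for any hyperbolic curve, with evaluation at a $p$-adic period loop, with a view to computing its image. Zehavi \cite{Zeh} has proved that the loci are finite for projective curves over $\Q$ with a rational base point. Whether the method determines the integral points then depends on the nature of the finitely many points that survive.

For the thrice-punctured line this question has been approached by explicit equations. Betts, Kumpitsch and L\"udtke \cite{BKL} prove the refined form of Kim's conjecture for $S=\{2\}$ and all odd $p$. Corwin, Dan-Cohen and L\"udtke \cite{CDL} verify the conjecture for $S=\{2\},\{3\},\{2,3\}$ and $p<1000$. Our aim is to show that, for arbitrary $S$ and $p$, every surviving point has a global geometric origin.

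\subsection{Beyond the unipotent setting}

Let $\chi$ be the $p$-adic cyclotomic character. For $n\ge1$ put $N=p^n$ and $F_n=\Q(\mu_N)^+$, and let $k_n$ be the completion of $F_n$ at its unique prime above $p$. Let $\omega$ be the quadratic character of $F_n(\mu_p)/F_n$. The Jacobian of
\begin{equation}\label{eq:curve}
C_z\colon\quad v^2=y^{2N}-2(1-2z)y^N+1
\end{equation}
has a factor with real multiplication by $F_n$. We write $A_{z,n}$ for a certain quadratic twist of this factor, the twist being independent of $z$ (Proposition \ref{prop:geometric}). Its rational $p$-adic Tate module $V_{z,n}$ has dimension two over $k_n$.

Write $1-2z=(\phi+\phi^{-1})/2$, and call $z$ \emph{exceptional} if $\phi$ is a root of unity. All conjugates of an exceptional point lie in the real interval $(0,1)$, so $z$ and $1/z$ are never both exceptional. The loci do not depend on the integral base point (\cite[\S 2]{BDCKW}) and hence are stable under $z\mapsto1/z$. So nothing is lost by leaving exceptional points aside.

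\begin{Definition}
A \emph{globalization of level $n$} of $z\in X(\Zp)$ is a continuous representation $\rho\colon G_{F_m}\to\GL_2(\Qpb)$, for some $m\ge n$, such that:
\begin{enumerate}
\item $\rho$ is unramified outside $T$, $\det\rho=\chi$, and $\tr\rho$ is congruent to $1+\omega$ modulo the maximal ideal;
\item $\rho|G_{k_m}\simeq V_{z,n}\otimes_{k_n}\Qpb$ for some embedding of $k_n$ in $\Qpb$.
\end{enumerate}
Its \emph{Hecke field} is the subfield of $\Qpb$ generated over $F_n$ by the traces of Frobenius elements.
\end{Definition}

We can now state the main results.

\begin{MainTheorem}\label{thm:A}
Let $z\in X(\Zp)_{S,\infty}$ be non-exceptional. For infinitely many $n$, there are a globalization $\rho\colon G_{F_m}\to\GL_2(\Qpb)$ of $z$ of level $n$, a totally real number field $F''\supseteq F_m$ having a place with completion $k_m$, and a Hilbert newform of parallel weight $2$ over $F''$ whose Galois representation is $\rho|G_{F''}$.

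In particular, the Hecke field of $\rho$ is algebraic, and $V_{z,n}|G_{k_m}$ is a direct summand of the rational Tate module of an abelian variety defined over $F''$.
\end{MainTheorem}

The point $z$, and with it $A_{z,n}$, is not known in advance to be defined over $\overline\Q$.

\begin{MainTheorem}\label{thm:B}
A non-exceptional $z\in X(\Zp)$ belongs to $X(\Z[1/S])$ if and only if, for infinitely many $n$, it has a non-dihedral globalization of level $n$ whose Hecke field has only one place above $p$.
\end{MainTheorem}

\begin{Corollary*}
Kim's conjecture for $(S,p)$ holds if and only if, for every non-exceptional point of $X(\Zp)_{S,\infty}$, infinitely many of the representations in Theorem \ref{thm:A}, of unbounded level, can be chosen non-dihedral and with only one place above $p$ in their Hecke fields.
\end{Corollary*}

\subsection{Remarks on what is not proved}

These results fall short of Kim's conjecture. Our construction controls a newform at one $p$-adic place of its Hecke field, and we cannot rule out further places.

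We use the image of $\loc_p$, as in the definition of the loci in \cite{BDCKW}. In \cite{CDC,CDL} the scheme-theoretic image is used instead. This may give larger loci, and our proof does not cover points that lie only in the closure of the image.

\subsection{Proof sketch}

The pro-$p$ fundamental group of $X$ has a hypergeometric representation over $\Lambda=\Zp[[t]]$, on which the Galois group acts semilinearly (\S\ref{sec:hyper}). Its expansion at $t=0$ is unipotent, so it is visible to the Selmer scheme. Its value at $t=\zeta_N+\zeta_N^{-1}-2$ is $V_{z,n}$. The problem is to carry globality from the first point to the second, although Selmer classes have uncontrolled denominators.

In \S\ref{sec:periodic} we show that the denominators generate a Noetherian $\Lambda$-algebra with an action of $\Zp^\times$. Its periodic points in characteristic $0$, away from $t=0$, are globalizations. A lemma in commutative algebra produces such points, provided there is no curve of periodic points in characteristic $p$. Such curves are excluded by a potential modularity theorem with coefficients in a local field of either characteristic (\S\ref{sec:modularity}). The same theorem shows that globalizations are modular. Theorem \ref{thm:B} is proved in \S\ref{sec:CK} by Serre--Tate theory.

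Several ideas are taken from elsewhere. The semilinear family is in the tradition of Ihara \cite{Iha}, and the curves \eqref{eq:curve} go back to \cite{TTV,Dar}. The strategy of \S\ref{sec:modularity}, which is to lift modularity along a congruence whose depth is independent of the base field, is Thorne's \cite{Tho}. We give our own proof because we also need characteristic $p$. Its estimates on traces follow Pan \cite{Pan} and Newton--Thorne \cite{NT}. Modularity at points of characteristic $p$ originates with Skinner--Wiles \cite{SW}, and Allen--Calegari \cite{AC} use modularity to bound unramified deformation rings. The passage from finiteness in characteristic $p$ to periodic points in characteristic $0$ is modelled on \cite{dJ,EK}. Modularity has been applied to profinite sections with local conditions at all primes by Stix \cite{Sti}.

\subsection{Notations and Conventions}

We fix embeddings of $\overline\Q$ in $\Qpb$ and $\mathbb C$. We write $G_F$ for the absolute Galois group of $F$, $G_v$ for a decomposition group, and $G_{F,\Sigma}$ for the quotient unramified outside $\Sigma$ and infinity. Frobenius elements are arithmetic. The Galois representation of a weight $2$ form with trivial central character has determinant $\chi$. A representation is \emph{strongly irreducible} if it is absolutely irreducible on every open subgroup. The entries of a $2\times2$ matrix $\rho(g)$ are written $a(g),b(g),c(g),d(g)$.

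\section{Hypergeometric Galois Representations}\label{sec:hyper}

\subsection{A semilinear family}

Embed $\Lambda=\Zp[[t]]$ in $\Zp[[q-1]]$ by $t=q+q^{-1}-2$. An element $\gamma\in\Zp^\times$ acts by $q\mapsto q^\gamma$, and Galois groups act through $\chi$. The element $-1$ acts trivially on $\Lambda$. Let $\Phi_n(t)$ be the minimal polynomial of $\zeta_N+\zeta_N^{-1}-2$, with $\Phi_0=t$. Then $\Lambda/\Phi_n$ is the ring of integers of $k_n$.

Let $\pi$ be the geometric pro-$p$ fundamental group of $X$ at $\vec{01}$. It is free on loops $x_0,x_1$ around $0$ and $1$. For $\sigma\in G_\Q$ we have $\sigma x_0=x_0^{\chi(\sigma)}$ and $\sigma x_1=f_\sigma^{-1}x_1^{\chi(\sigma)}f_\sigma$ with $f_\sigma\in[\pi,\pi]$, and $\sigma(x_0x_1)$ is conjugate to $(x_0x_1)^{\chi(\sigma)}$. The action is unramified outside $p$ and is pro-$p$ over $\Q(\mu_p)$ (\cite{Iha}). Define
\[
\eta\colon\pi\to\SL_2(\Lambda),\qquad \eta(x_0)=\mat1101,\qquad\eta(x_1)=\mat10t1 .
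\]

\begin{Lemma}
For $\sigma\in G_\Q$ there is a unique matrix $\rho_0(\sigma)=\mat{\chi(\sigma)}{\beta}{0}{1}$, with $\beta\in t\Lambda$, such that
\[
\rho_0(\sigma)\,\sigma(\eta(x))\,\rho_0(\sigma)^{-1}=\eta(\sigma x)\qquad(x\in\pi).
\]
Moreover $\rho_0(\sigma\tau)=\rho_0(\sigma)\,\sigma(\rho_0(\tau))$.
\end{Lemma}

\begin{proof}
Since $\eta(f_\sigma)\equiv1\bmod t$, we may write $\eta(f_\sigma)^{-1}=\mat1\beta01\diag(e^{-1},e)\mat10*1$ with $\beta\in t\Lambda$. Then $\eta(\sigma x_1)$ is the conjugate of $\mat10{e^2\chi(\sigma)t}1$ by $\mat1\beta01$. Computing the trace of $\eta(\sigma(x_0x_1))$ in two ways gives $\sigma(t)=e^2\chi(\sigma)^2t$. The required identity follows for $x=x_0,x_1$. Only scalars centralize the image of $\eta$, which gives uniqueness and the cocycle relation.
\end{proof}

\subsubsection{}
A point $z\in X(L)$, for $L$ of characteristic $0$, gives a cocycle $\kappa_z\colon G_L\to\pi$ once a path is chosen. Put
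\[
\rho_z(\sigma)=\eta(\kappa_z(\sigma))\rho_0(\sigma).
\]
This is a semilinear representation with determinant $\chi$, congruent to $\mat\chi*01$ modulo $t$. For $u\in L^\times$ let $[u]\colon G_{L(\mu_{p^\infty})}\to\Zp$ be the Kummer character. The abelianization of $\kappa_z$ consists of the Kummer classes of $z$ and $1-z$. So, for $h\in G_{L(\mu_{p^\infty})}$ and with signs depending only on conventions,
\begin{equation}\label{eq:first}
\begin{gathered}
b(h)\equiv\pm[z](h)\bmod t,\qquad c(h)\equiv\pm[1-z](h)\,t\bmod t^2,\\
\tr\rho_z(h)\equiv2+b(h)c(h)\bmod t^2 .
\end{gathered}
\end{equation}

\subsection{Geometric realization}

The curve \eqref{eq:curve} has the automorphisms $y\mapsto\zeta y$, for $\zeta\in\mu_N$, and $\iota(y,v)=(1/y,v/y^N)$. It is a $\mu_N$-cover of a conic, totally ramified at four points. Hence each nontrivial character of $\mu_N$ occurs twice in its homology. Let $J_z\subseteq\Jac(C_z)$ be the part belonging to the faithful characters, and let $J_z^\pm=(1\pm\iota)J_z$. Both have real multiplication by $\Z[\zeta+\zeta^{-1}]$ over $F_n$.

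\begin{Proposition}\label{prop:geometric}
There is a twist $A_{z,n}$ of the family $J_z^+$ by a character of $G_{F_n}$ of order at most $2$ such that, for a suitable identification of its ring of real multiplications,
\[
V_{z,n}\simeq\rho_z\otimes_\Lambda k_n
\]
for all points $z$ of $X$ over extensions of $F_n$. Moreover $V_{1-z,n}\simeq V_{z,n}\otimes\omega$.
\end{Proposition}

\begin{proof}
At $z=0,1$ the curve degenerates to the nodal curve $v^2=(y^N\mp1)^2$, so the monodromy is unipotent. Near $\infty$ put $1-2z=u^{-N}$. In the coordinates $y/u$ and $1/(uy)$, the fibre at $u=0$ has two components $v^2=1-2Y^N$, of total genus $N-1$. So the Jacobian acquires good reduction. The map $y\mapsto\zeta y$ multiplies the two coordinates by $\zeta$ and $\zeta^{-1}$, while $u\mapsto\zeta u$ multiplies both by $\zeta^{-1}$. Hence, on the eigenspace of a faithful character, the monodromy at $\infty$ has as eigenvalues a primitive $N$th root of unity and its inverse.

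Two unipotent $2\times2$ matrices whose product has trace $2+t_0\ne2$ are simultaneously conjugate to $\mat1101$ and $\mat10{t_0}1$. So the geometric monodromy of $V_p(J^+)$ is $\eta\otimes k_n$, which is absolutely irreducible. Two extensions of it to $\pi_1(X_{F_n})$ differ by a character of $G_{F_n}$. Both of ours have determinant $\chi$, so the square of this character is trivial.

The substitution $y\mapsto-y$ identifies $C_{1-z}$ with $C_z$ and multiplies $\iota$ by the hyperelliptic involution. Thus $J^+_{1-z}\simeq J^-_z$. Finally, $\zeta-\zeta^{-1}$ is an isogeny $J_z^+\to J_z^-$ on which Galois acts through $\omega$.
\end{proof}

\subsubsection{}\label{sec:twotorsion}
The branch points of $C_z$ are the $N$th roots of $\phi$ and $\phi^{-1}$. The group $\Jac(C_z)[2]$ differs from the permutation module on these points by two trivial constituents. It follows that an element $h$ fixing $z$, $\phi$ and $\mu_{p^\infty}$ acts on $A_{z,n}[\lambda]$, for each prime $\lambda\mid2$ of $F_n$, with eigenvalues
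\[
\zeta_\lambda^{\pm[\phi](h)} .
\]
Here $\zeta_\lambda\in\overline{\mathbb F}_2$ is a primitive $N$th root of unity independent of $z$ and $h$.

\begin{Lemma}\label{lem:irred}
Let $z\in X(\Zp)$ be non-exceptional, let $n$ be large, and let $m\ge n$. Then $G_{k_m}$ acts absolutely irreducibly on $V_\lambda(A_{z,n})$ for every $\lambda\mid 2$. Consequently $A_{z,n}$ has potentially good reduction, and both $V_{z,n}|G_{k_m}$ and its Weil--Deligne representation are absolutely irreducible.
\end{Lemma}

\begin{proof}
Since $z(z-1)$ is a unit, $\Qp(\phi)$ is unramified and $\phi$ is a unit. As $\phi$ is not a root of unity, $[\phi](h)\ne0$ for some $h\in G_{\Qp(\phi,\mu_{p^\infty})}$. Choose $g\in G_{\Qp(\phi)}$ with $\chi(g)=-1$. Both $g$ and $h$ lie in every $G_{k_m}$, and $[\phi]$ takes the value $-2[\phi](h)$ on $ghg^{-1}h^{-1}$. By \ref{sec:twotorsion}, this commutator is not unipotent once $n$ is large. In a reducible two-dimensional representation it would be.

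Bad semistable reduction would give an invariant line, so the reduction is potentially good. The Weil group then acts through quasi-isogenies of the special fibre. Their $2$-adic and crystalline traces agree, also after composing with real multiplications. This gives the last assertion.
\end{proof}

\section{Potential Modularity with Coefficients in a Local Field}\label{sec:modularity}

\subsection{Statement and preliminaries}

In this section $F=F_m$ and $k=k_m$. Let $K$ be a local field of residue characteristic $p$, with integers $\Oc$ and uniformizer $\varpi$. Let $W$ be the ring of Witt vectors of its residue field.

\begin{Theorem}\label{thm:modularity}
Let $\rho\colon G_F\to\GL_2(\Oc)$ be continuous, finitely ramified and strongly irreducible, with $\det\rho=\chi$ and $\tr\rho\equiv1+\omega\bmod\varpi$.
\begin{enumerate}
\item[(a)] If $K$ has characteristic $p$, then $\tr\rho|G_k\ne1+\omega$.
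\item[(b)] Suppose that $K\supseteq k_n$ and $\rho|G_k\otimes K\simeq V_p(A_0)\otimes_{k_n}K$, where $A_0/k$ is an abelian variety with real multiplication by $F_n$ and potentially good reduction. Then there is a totally real Galois extension $F'/F$ over which $\rho$ comes from a Hilbert newform of parallel weight $2$.
\end{enumerate}
\end{Theorem}

The proof occupies the rest of this section. In case (a) we suppose that $\tr\rho|G_k=1+\omega$ and seek a contradiction. After twisting by $\omega$ if necessary, $\rho|G_k$ is then an extension of $1$ by $\chi$. In both cases we enlarge $K$ so that it contains the eigenvalues of all $\rho(g)$.

\subsubsection{Quoted results}\label{sec:quoted}
Besides Galois representations and local--global compatibility for Hilbert modular forms (\cite{Car,Ski}), solvable descent and the Jacquet--Langlands correspondence, we use the following.
\begin{enumerate}
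\item (\cite[Lemma 4.1.2]{CHT}.) A number field has a finite Galois extension with prescribed Galois completions at finitely many places, linearly disjoint from any given finite extension.
\item (\cite{MB}.) Let $Y$ be a smooth geometrically connected variety over a number field $L$. For finitely many places $v$, let $L'_v/L_v$ be finite Galois and let $\Omega_v\subseteq Y(L'_v)$ be nonempty, open and Galois-stable. Then $Y$ has a closed point all of whose $\overline L_v$-points lie in $\Omega_v$, for each such $v$.
\item (Kisin \cite{Kis}, in the form \cite[Th\'eor\`eme 3.2.2]{BD}.) Let $\ell\ge7$ and let $L$ be totally real. A finitely ramified representation $G_L\to\GL_2(\overline\Q_\ell)$ with cyclotomic determinant, Barsotti--Tate above $\ell$, is modular if its reduction is modular and absolutely irreducible on $G_{L(\mu_\ell)}$.
\item (\cite[\S 2.3]{Kis}.) At a Barsotti--Tate point, the generic fibre of the flat framed deformation ring parametrizes the crystalline deformations.
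\end{enumerate}

\subsubsection{A first base change}
Let $E$ be the CM elliptic curve $y^2=x^3-x$. Choose a prime $\ell\ge7$, different from $p$, above which $\rho$ is unramified and such that $E[\ell]$ is absolutely irreducible on $G_{F(\mu_\ell)}$. The image of $G_F$ in $\GL_2(\Oc)\times\Zp^\times$ is finitely generated and virtually pro-$p$. So there is a finite Galois extension $L_0\supseteq F(E[\ell])$ of $F$ such that this image is unchanged over every field linearly disjoint from $L_0$.

By \ref{sec:quoted}(1), there is a totally real Galois extension $F_1/F$, disjoint from $L_0$, with the following properties. Here $\Sigma$ consists of the places of $F_1$ above $p$ and those where $\rho$ ramifies. (In this section $F_1$ always denotes this field.)
\begin{itemize}
\item The degree $[F_1:\Q]$ and the number of places above $p$ are even.
\item $G_v$ acts trivially on $E[\ell]$ for $v\in\Sigma$.
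\item In case (a), $\Sigma$ consists of the places above $p$, and $F_1/F$ is unramified there. This is possible because, in characteristic $p$, inertia away from $p$ has finite image.
\item In case (b), $A_0$ has good reduction and rational $\ell$-torsion at each $v\mid p$. At every other $v\in\Sigma$, $\rho|G_v$ is a ramified extension of $1$ by $\chi$.
\end{itemize}
We call $v\in\Sigma$ \emph{multiplicative} unless we are in case (b) and $v\mid p$.

Call $F'\supseteq F_1$ \emph{admissible} if it is totally real, Galois over $F$, disjoint from $L_0$, and completely split above $\Sigma$. We also write $\Sigma$ for the places of $F'$ above $\Sigma$. A quantity is \emph{bounded} if it has a bound depending only on $\rho$ and $F_1$, and so not on $F'$.

\subsubsection{Local conditions}\label{sec:local}
Let $\gf$ be the module of trace zero endomorphisms of $\Oc^2$; it is self-dual. For $v\in\Sigma$ we consider lifts of $\rho|G_v$ with determinant $\chi$. If $v\nmid p$ there is no further condition. If $v\mid p$, in case (b) we require flatness, and in case (a) we require
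\begin{equation}\label{eq:St}
(\rho(g)-\chi(g))(\rho(h)-1)=0\qquad(g,h\in G_v).
\end{equation}
These conditions are represented by Noetherian rings $R_v$. Let $Z_v\subseteq Z^1(G_v;\gf)$ be the module of $\Oc$-valued derivations of $R_v$ at $\rho$. It contains the coboundaries. Its rank is $3$ if $v\nmid p$, and $3+[F_{1,v}:\Qp]$ if $v\mid p$.

Indeed, for $v\nmid p$ we have $H^1(G_v;\gf\otimes K)=0$. In the flat case the rank follows from \ref{sec:quoted}(4) and the dimension formula for $H^1_f$. In case (a), the character $\omega$ is nontrivial on $G_v$. A first-order lift satisfying \eqref{eq:St} is therefore given by a deformation of the $\omega$-line and a cocycle in $Z^1(G_v;K(\omega))$, and the latter space has dimension $[F_{1,v}:\Qp]+2$.

The cotangent module of $R_v$ at $\rho$ is finitely generated. So a $K/\Oc$-valued derivation of $R_v$ lies in $Z_v\otimes K/\Oc$ after multiplication by a bounded power of $\varpi$.

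\subsection{Auxiliary primes}

Fix an admissible $F'$ and put $H'=G_{F'(\mu_{p^\infty})}$. The group $\rho(H')$ is independent of $F'$, and it is Zariski dense in $\SL_2$ by strong irreducibility.

\begin{Lemma}\label{lem:TW}
For each $\nu\ge1$ there are $\sigma_1,\dots,\sigma_r\in H'$ such that:
\begin{enumerate}
\item each $(\tr\rho(\sigma_i))^2-4$ has bounded valuation;
\item any class in $H^1(G_{F',\Sigma};(\gf/\varpi^\nu)(1))$ that vanishes on every $\overline{\langle\sigma_i\rangle}$ is killed by a bounded power of $\varpi$.
\end{enumerate}
The bounds do not depend on $\nu$. The number $r$ need not be bounded.
\end{Lemma}

\begin{proof}
For each $g\in H'$, density gives $h\in H'$ such that $\tr\rho(h)\ne0$ and each of $h,gh,gh^{-1}$ has distinct eigenvalues. By compactness we can arrange that this trace and the three discriminants have valuation at most a bounded $c_0$. Let $\Omega\subseteq H'$ be the set of elements whose discriminant has valuation at most $c_0$.

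For a cocycle $\psi$, put $D(g)=\tr(\psi(g)\rho(g))$ on $H'$. This vanishes at $\sigma$ if the class of $\psi$ vanishes on $\overline{\langle\sigma\rangle}$. The cohomology group is finite, so it suffices to show that $D|\Omega=0$ forces the class of $\psi$ to have bounded order.

The map $(1+\epsilon\psi)\rho$ is a representation of $H'$ with determinant $1$. Its trace identity gives
\[
D(g)\tr\rho(h)+D(h)\tr\rho(g)=D(gh)+D(gh^{-1}).
\]
Hence $\varpi^{c_0}D=0$, and after scaling $\psi$ we may assume $D=0$.

Extend $\psi\rho$ to a derivation $\Psi$ of $\Oc[H']$. The order $\rho(\Oc[H'])$ contains $\varpi^{c_1}M_2(\Oc)$ with $c_1$ bounded. If $\rho(\alpha)=0$, then $\tr(\Psi(\alpha)\rho(g))=\tr\Psi(\alpha g)=0$ for all $g$, so $\varpi^{c_1}\Psi(\alpha)=0$. Thus $\varpi^{c_1}\Psi$ is a derivation of that order. Applying $\varpi^{2c_1}$ times the separability idempotent of $M_2(\Oc)$ shows that $\varpi^{3c_1}\Psi$ is inner. Finally, the kernel of restriction to $H'$ has bounded exponent, because $(\gf/\varpi^\nu)^{H'}$ does.
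\end{proof}

\subsubsection{Automorphic forms}\label{sec:forms}
Take the totally definite quaternion algebra over $F'$ whose finite ramified places are those above $p$ in case (a), and which has none in case (b). We consider $W$-valued weight $2$ forms on it with trivial central character. The level is the whole local multiplicative group at ramified places, Iwahori at the places of $\Sigma$ not above $p$, and maximal elsewhere. All spaces are localized at the system of residual traces $1+\omega$. Call the resulting space $\mathcal S$.

The Galois representations of its eigenforms are Barsotti--Tate above $p$ in case (b), and satisfy \eqref{eq:St} in case (a). This includes the forms factoring through the reduced norm, whose representations are twists of $\chi\oplus1$.

For large $j$, choose distinct primes $Q=\{v_1,\dots,v_r\}$ outside $\Sigma$, of norms $q_i\equiv1\bmod e_0p^j$. We require the Frobenius $\varphi_i$ at $v_i$ to agree with $\sigma_i$ on the field cut out by $\rho\bmod\varpi^\nu$ and by the classes in Lemma \ref{lem:TW}. Here $e_0$ is a common multiple of the orders of the isotropy groups of our level. Let $\Delta$ be the product of the quotients of order $p^j$ of the multiplicative groups of the residue fields at the $v_i$. Choose generators $\delta_i$ of the factors, corresponding to tame inertia generators $\tau_i$.

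Let $\mathcal S_Q$ be the space with the usual Taylor--Wiles level structure for $\Delta$. It is free over $W[\Delta]$. If $\af$ is the augmentation ideal, then $\mathcal S_Q/\af$ is the space with Iwahori level at $Q$ (\cite[\S 7]{KW}). Write $\mathrm T(g)$ for the Hecke operator interpolating the traces of $g$. With compatible normalizations, local--global compatibility at $v_i$ gives
\begin{equation}\label{eq:U}
U_i^2-\mathrm T(\varphi_i)U_i+q_i=0,\qquad U_i\,\mathrm T(\varphi_i\tau_i)=U_i^2\delta_i+q_i\delta_i^{-1}.
\end{equation}

\subsubsection{Coordinates}\label{sec:coords}
All these Galois representations factor through the maximal pro-$p$ extension of $F'(\mu_p)$ unramified outside $\Sigma\cup Q$. Its Galois group over $F'$ is generated by the $\tau_i$ and by lifts of a fixed finite generating set for $Q=\emptyset$. In dimension two, with the determinant fixed, every trace is a polynomial in the traces of products of distinct generators.

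Let $P=W[[X_1,\dots,X_a]]$ have one variable for each such trace, centred at its residual value, and variables $U_i-1$ and $\delta_i-1$. The number $a$ is independent of $j$. The ring $P$ acts on $\mathcal S_Q$. Define $x\colon P\to\Oc$ by the traces of $\rho$, by $\delta_i\mapsto1$, and by sending $U_i$ to an eigenvalue $\alpha_i$ of $\rho(\varphi_i)$. Let $\beta_i$ be the other eigenvalue.

Let $J\subseteq P$ be generated by the relations among the trace variables that hold both on $\mathcal S_Q$ and for $\rho$, and by \eqref{eq:U}. Then $J$ kills $\mathcal S_Q$ and $x(J)=0$. Let $dJ\subseteq\Oc^a$ be spanned by the differentials at $x$ of the elements of $J$.

\begin{Proposition}\label{prop:cotangent}
There is a bounded $c$ such that, for $\nu>c$ and all large $j$, the module $\varpi^c(\Oc^a/dJ)$ is generated by $r$ elements.
\end{Proposition}

\begin{proof}
The dual of $\Oc^a/dJ$ is the module of derivations $\partial\colon P/J\to K/\Oc$ at $x$. Differentiating \eqref{eq:U} shows that $\alpha_i-\beta_i$ kills $\partial U_i$ and $\partial\delta_i$ whenever $\partial$ vanishes on traces. So, up to bounded exponent, we need only consider derivations of the trace ring $\mathbb T$. We map these to a Selmer group and then estimate that group.

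Let $\mathcal A$ be the $\mathbb T$-algebra spanned by the Galois group inside the product of the matrix algebras of $\rho$ and of the eigenforms in $\mathcal S_Q$. Let $e_\pm\in\mathcal A$ be the idempotents of a complex conjugation. Choose $g_0,h_0$ such that $\xi=\tr(e_-g_0e_+h_0)$ has bounded valuation at $\rho$. Then
\[
\mu\longmapsto
\begin{pmatrix}\tr(e_-\mu)&\xi^{-1}\tr(e_-\mu e_+h_0)\\ \tr(e_-g_0e_+\mu)&\tr(e_+\mu)\end{pmatrix}
\]
is multiplicative, in the sense that the identities expressing this hold in $\mathbb T$ once $\xi$ is cleared. At $x$ it gives a fixed conjugate of $\rho$.

Lift $\partial$ to a $K$-valued derivation of the power series ring, and differentiate lifts of the four entries. The result is well defined and satisfies the Leibniz rule, modulo matrices with bounded denominator. After multiplication by a bounded power $\varpi^{c_2}$, we obtain a derivation $\Psi\colon\mathcal A\to M_2(K/\Oc)$ over $\rho$ with $\tr\Psi=\varpi^{c_2}\partial\circ\tr$. Put $\psi(g)=\Psi(g)\rho(g)^{-1}$. The determinant is constant, so $\psi$ is a cocycle with values in $\gf\otimes K/\Oc$. If it is a coboundary, then $\varpi^{c_2}\partial=0$.

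The finite-length first-order deformation defined by $\psi$ is an $\mathcal A$-module. In case (a) it therefore satisfies \eqref{eq:St}. In case (b) it is flat at $v\mid p$, being a quotient of a sum of copies of $\mathcal A$, which is a lattice in a Barsotti--Tate representation. By \ref{sec:local}, a bounded multiple of $\psi$ restricts into $Z_v\otimes K/\Oc$ for every $v\in\Sigma$.

Let $\mathcal C$ be the Selmer complex (\cite{Nek}) of $\gf$ over $G_{F',\Sigma\cup Q}$, with local condition $[\gf\to Z_v]$ in degrees $0,1$ at $v\in\Sigma$ and no condition at $Q$. We have embedded our derivations, up to a kernel of bounded exponent, in a quotient of $H^1(\mathcal C\otimes K/\Oc)$.

Put $d=[F':\Q]$. The Euler characteristics of the global cohomology, the local conditions and the local cohomology at $\Sigma$ are $-2d$, $-d$ and $-3d$. So that of $\mathcal C$ is zero. Since $H^0(\mathcal C)=0$ and $H^3(\mathcal C)$ is finite, $H^1(\mathcal C)$ and $H^2(\mathcal C)$ have equal rank. The sequence
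\[
0\to H^1(\mathcal C)\otimes K/\Oc\to H^1(\mathcal C\otimes K/\Oc)\to H^2(\mathcal C)_{\mathrm{tors}}\to0
\]
then shows that the dual of the middle term is isomorphic to $H^2(\mathcal C)$.

Now $H^2(\mathcal C)/\varpi^\nu$ embeds in $H^2(\mathcal C/\varpi^\nu)$. The latter is a quotient of the corresponding group with zero local conditions at $\Sigma$. That group maps to $\bigoplus_iH^2(G_{v_i};\gf/\varpi^\nu)$, and by Poitou--Tate duality the kernel is dual to the group of classes in $H^1(G_{F',\Sigma\cup Q};(\gf/\varpi^\nu)(1))$ vanishing at $Q$. This has bounded exponent by Lemma \ref{lem:TW}. Each local term is dual to $(\gf/\varpi^\nu)^{\varphi_i}$, which is cyclic up to bounded exponent. Hence $\varpi^{c_3}(H^2(\mathcal C)/\varpi^\nu)$ has $r$ generators, with $c_3$ bounded. For $\nu>c_3$, so does $\varpi^{c_3}H^2(\mathcal C)$.
\end{proof}

\subsection{A modular approximation}

Increase $c$ so that it also bounds the valuations in Lemma \ref{lem:TW}(1). Put $\nu=c+1$ and $C=2c+2$. Define rings
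\[
\begin{array}{lll}
\text{(a)}&\Bb_0=W[[s]],&\Bb=\Bb_0[[u]]/(p-s^Cu),\\[2pt]
\text{(b)}&\Bb_0=\Oc,\ s=\varpi,&\Bb=\Bb_0[[u]].
\end{array}
\]
In both cases $\Bb$ is regular local with parameters $s,u$, and $\Bb/(u)=\Oc$ with $s=\varpi$. The ring $\Oc'=\Bb/(u-s)$ is the ring of integers of a $p$-adic field. Both $\Oc$ and $\Oc'$ are quotients of $\Bb_0$, and $\Oc/s^C=\Oc'/s^C$.

\begin{Proposition}\label{prop:approx}
There are an admissible $F'$ and an eigenform in $\mathcal S\otimes\Oc'$ whose Galois representation $\rho'$ is congruent to $\rho|G_{F'}$ modulo $s^C$.
\end{Proposition}

\begin{proof}
We follow Taylor \cite{Tay}, taking care to introduce no new bad places. Choose a totally real field $M\ne\Q$ with a prime $\Pf$ such that $\Oc_{M,\Pf}=\Oc'$. In case (b), take $M\supseteq F_n$, and replace $A_0$ by a variety $\Pf$-power isogenous to $A_0\otimes\Oc_M$ whose $\Pf$-adic Tate module is $\rho|G_k$. Let $\cf$ be the polarization module of $A_0$ in case (b), and $\Oc_M$ in case (a). Let $\mathfrak d$ be the different of $M$.

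Put $\nf=\Pf^C\ell$ and $V=(\rho\bmod s^C)\oplus(E[\ell]\otimes\Oc_M)$. Fix an isomorphism $\bigwedge^2V\simeq(\mathfrak d\cf)^{-1}\otimes(\Oc_M/\nf)(1)$. In case (b), take its $\Pf$-part to be the Weil pairing of $A_0$. Let $Y/F_1$ classify $\cf$-polarized abelian varieties $A$ with real multiplication by $\Oc_M$ and a symplectic isomorphism $V\simeq A[\nf]$. It is smooth and geometrically connected.

At a multiplicative place, $V$ is an extension of $\Oc_M/\nf$ by $(\mathfrak d\cf)^{-1}\otimes(\Oc_M/\nf)(1)$. Its class lifts to an element of $F_{1,v}^\times\otimes(\mathfrak d\cf)^{-1}$ with totally positive valuation. Tate uniformization then gives a point of $Y(F_{1,v})$ with split toric reduction. At a real place $V$ splits, and the analogous archimedean construction gives a real point. At the remaining places of $\Sigma$, the variety $A_0$ gives a point with good reduction. These reduction types are open conditions.

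The minimal compactification of $Y$ has dimension at least two and finite boundary. By Bertini's theorem and weak approximation, some linear section is a smooth, projective, geometrically connected curve $Y'\subset Y$ meeting all these open sets.

Outside finitely many places, the universal abelian scheme extends over a proper model of $Y'$, so every point has good reduction. At any finite place, at least one algebraic point of $Y'$ has potentially good reduction. Otherwise all points would have totally toric reduction. Use Zarhin's trick to map $Y'$ to a Siegel moduli space. The closure of its image in the integral minimal compactification would then have its special fibre in the zero-dimensional stratum. This is impossible, since the closure is proper and flat of relative dimension one.

Choose a finite $\Gal(F_1/F)$-stable set $\Sigma'$ of large places whose Frobenius elements meet every conjugacy class of $\Gal(L_0F_1/F_1)$. The curve $Y'$ has points over these completions. By \ref{sec:quoted}(2), it has a point $A'$ over an extension in which $\Sigma$, $\Sigma'$ and the real places split completely, with the chosen reduction types above $\Sigma$ and potentially good reduction elsewhere. Using \ref{sec:quoted}(1) and taking a Galois closure over $F$, we obtain a field $F'$ with the same splitting over which $A'$ has good reduction outside $\Sigma$. The splitting of $\Sigma'$ makes $F'$ disjoint from $L_0$, so it is admissible.

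Since $A'[\ell]\simeq E[\ell]\otimes\Oc_M$, the variety $A'$ is modular by \ref{sec:quoted}(3). Its newform is Steinberg at the multiplicative places and unramified elsewhere, so it transfers to $\mathcal S$. Take $\rho'=T_\Pf A'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:modularity}}

Fix $F'$ and $\rho'$ as in Proposition \ref{prop:approx}, and then fix $\sigma_1,\dots,\sigma_r$. Only $j$ varies from now on. By Hensel's lemma, $\rho'(\varphi_i)$ has eigenvalues $\alpha_i',\beta_i'$ congruent to $\alpha_i,\beta_i$ modulo $s^{c+2}$. They define $x'\colon P\to\Oc'$ with $x'\equiv x\bmod s^{c+2}$. Let $f'\in(\mathcal S_Q/\af)\otimes\Oc'$ be a primitive eigenform with eigenvalues $x'$.

\subsubsection{Joining $x$ to $x'$}
By Proposition \ref{prop:cotangent}, we can make an affine change of coordinates over $\Bb_0$ so that $x$ is the origin and there are $g_1,\dots,g_{a-r}\in J\Bb_0[[X]]$ whose images in $\Oc[[X]]$ are
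\[
s^cX_i+(\text{terms of order at least }2).
\]
Substitute $X=s^{c+1}Y$. In case (a) we have $p\in s^{2c+2}\Bb$. So in both cases $g_i$ becomes $s^{2c+1}g_i^*$, where $g_i^*\in\Bb[[Y]]$ and $g^*_i\equiv Y_i\bmod s$.

Both $x$ and $x'$ solve the equations $g_i^*=0$, and the $Y$-coordinates of $x'$ lie in $s\Oc'$. Lift the last $r$ of them to $u\Bb$, and solve for the others by Hensel's lemma. By uniqueness of this solution, the resulting point $L=(L_1,\dots,L_a)$, viewed as a map $L\colon\Bb_0[[X]]\to\Bb$, satisfies
\[
L(g_i)=0,\qquad L\equiv x\bmod u,\qquad L\equiv x'\bmod(u-s).
\]

\subsubsection{The Jacobian at $x'$}\label{sec:jac}
We claim that the Jacobian determinant of $(g_1,\dots,g_{a-r},\delta_1,\dots,\delta_r)$ at $x'$ has valuation at most some $e$ independent of $j$.

Put $\theta_Q=\prod_i(\mathrm T(\varphi_i)^2-(1+q_i)^2)$. It kills the forms in $\mathcal S_Q/\af$ that are new at some $v_i$. Let $\mathfrak q$ be the kernel of $x'$ on $\Oc'[[X]]$. Let $f$ be the product of $\theta_Q$, of $\prod_i(U_i-\beta_i')$, and of a fixed element that is nonzero at $x'$ and kills all other eigensystems in $\mathcal S$. Then
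\[
f\mathfrak q\,(\mathcal S_Q\otimes\Oc')\subseteq\af(\mathcal S_Q\otimes\Oc'),
\]
and $x'(f)$ has valuation at most some $e_1$ independent of $j$.

Put $e_2=c+2e_1+1$, and suppose the determinant has valuation at least $ae_2$. Then there is a primitive relation
\[
\sum\lambda_i\,dg_i+\sum\mu_i\,d\delta_i\equiv0\bmod s^{e_2}.
\]
Since $dg_i\equiv s^cdX_i\bmod s^{c+1}$ at $x'$, some $\mu_i$ has valuation at most $c$. The element $\sum\mu_i(\delta_i-1)$ lies in the ideal generated by the $g_i$, $\mathfrak q^2$ and $s^{e_2}$. So its product with $f^2$ kills $(\mathcal S_Q\otimes\Oc')/(\af^2,s^{e_2})$.

For large $j$, the ring $\Oc'[\Delta]/(\af^2,s^{e_2})$ is free over $\Oc'/s^{e_2}$ on $1$ and the $\delta_i-1$. By freeness of $\mathcal S_Q$, each $\mu_if^2$ kills $(\mathcal S_Q\otimes\Oc')/(\af,s^{e_2})$. Applying this to $f'$ gives $c+2e_1\ge e_2$, a contradiction. We may take $e=ae_2$.

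\subsubsection{An eigenvector along $L$}
The ideal $\mathfrak i\subseteq\Bb$ generated by the $L(\delta_i)^{p^j}-1$ lies in $(u)$, in $(u-s)$ and in $\mf_\Bb^j$. The module
\[
\mathcal M=\mathcal S_Q\otimes_{W[\Delta],L}\Bb/\mathfrak i
\]
is free over $\Bb/\mathfrak i$. Its reductions modulo $u$ and $u-s$ are $(\mathcal S_Q/\af)\otimes\Oc$ and $(\mathcal S_Q/\af)\otimes\Oc'$.

The $a$ elements $g_i$ and $\delta_i-L(\delta_i)$ of $\Bb[[X]]$ kill $\mathcal M$ and vanish at $L$. Write them as a square matrix applied to the vector $(X_i-L_i)_i$, and let $h$ be the determinant of this matrix. By Cramer's rule, each $h\cdot(X_i-L_i)$ kills $\mathcal M$. So if $\tilde f'\in\mathcal M$ lifts $f'$, then $w=h\tilde f'$ is an eigenvector with eigenvalues $L$. Modulo $u-s$, it is $f'$ times the Jacobian of \ref{sec:jac}. Hence one of its coordinates $w_1$ lies outside $\mf_\Bb^{e+1}$.

\subsubsection{End of the proof}
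Let $g$ be a power series in the trace variables for $Q=\emptyset$ that kills $\mathcal S$. We show that $x(g)=0$. The element $\theta=g\theta_Q$ kills $\mathcal S_Q/\af$, so $\theta\mathcal M\subseteq u\mathcal M$. Applying $\theta^{e+1}$ to $w$ gives
\[
L(\theta)^{e+1}w_1\in u^{e+1}\Bb+\mf_\Bb^j .
\]
If $x(g)\ne0$, the valuation of $x(\theta)$ is bounded independently of $j$. Let $j\to\infty$ along a subsequence for which $L(\theta)$ and lifts of $w_1$ converge in the compact ring $\Bb$. The limits satisfy
\[
u^{e+1}\mid\theta_\infty^{e+1}w_\infty,\qquad u\nmid\theta_\infty,\qquad w_\infty\notin\mf_\Bb^{e+1}.
\]
This is impossible, because $u$ is prime.

Thus the traces of $\rho|G_{F'}$ lie in a quotient of the Hecke algebra of $\mathcal S$, which is finite over $W$. In case (a) they take finitely many values, contrary to Zariski density. In case (b) they are those of an eigenform, which is cuspidal because $\rho|G_{F'}$ is irreducible.\qed

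\section{Construction of Periodic Points}\label{sec:periodic}

\subsection{Some commutative algebra}

The fixed locus of an automorphism of $\Zp[[x_1,\dots,x_d]]$ is cut out by $d$ equations. If it is finite modulo $p$, it is therefore flat. The next lemma is a substitute for singular rings. Convergence refers to the topology of the maximal ideal.

\begin{Lemma}\label{lem:periodic}
Let $(R,\mf)$ be a complete Noetherian local domain of characteristic $0$ with finite residue field of characteristic $p$. Let $\gamma_m$ be automorphisms of $R$, and let $I_m^0$ be the ideal generated by $(\gamma_m-1)R$. Suppose that ideals $I_m\supseteq I_m^0$ satisfy:
\begin{enumerate}
\item $I_m\to0$, and the number of generators of $I_m$ is bounded independently of $m$;
\item $R/(I_m,p)$ is finite;
\item $\lambda_mI_m\subseteq I_m^0$, where $\lambda_m\in R$ tends to a nonzero limit.
\end{enumerate}
Then a nonzero $f\in R$ lies outside $I_mR[1/p]$ for all large $m$.
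\end{Lemma}

\begin{proof}
The ring $R$ is finite over a subring $\Zp[[x_1,\dots,x_d]]$. Let $y_i$ be algebra generators, with minimal polynomials $P_i(x,Y)$. Put $v_l=\gamma_mx_l-x_l$. Compare the equations $P_i(\gamma_mx,\gamma_my_i)=0$ and $P_i(x,y_i)=0$. This shows that $\gamma_my_i-y_i$ is multiplied into $(v_1,\dots,v_d)$ by an element tending to $\partial_YP_i(x,y_i)\ne0$. With (3), we obtain $D_m\in R$ with nonzero limit such that $D_mI_m\subseteq(v_1,\dots,v_d)$.

By (2), the only prime containing $p$ and $\mf^mI_m$ is $\mf$. Prime avoidance therefore gives $w_l\in v_l+\mf^mI_m$ such that $p,w_1,\dots,w_d$ is a system of parameters. Then $D_mI_m\subseteq(w)+\mf^mI_m$. By (1) and the determinant trick, $D'_mI_m\subseteq(w)$ for elements $D_m'$ with nonzero limit.

Let $\varepsilon$ be a nonzero element of the product of the annihilators of the local cohomology modules $H^i_\mf(R)$, $i\le d$. It exists, and it kills $((w):p^b)/(w)$ for every $b$ and every system of parameters $w_1,\dots,w_d,p$ (\cite[8.1.1, 8.1.4]{BH}). So $p^bf\in I_m$ implies $\varepsilon D'_mf\in(w)\subseteq I_m$. If this holds for infinitely many $m$, passing to the limit gives $f=0$.
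\end{proof}

\subsection{The ring of a Chabauty--Kim point}

Let $z\in X(\Zp)_{S,\infty}$ be non-exceptional. Let $\Gc$ be the Galois group over $\Q$ of the maximal pro-$p$ extension of $\Q(\mu_p)$ unramified outside $T$. Let $D\subseteq\Gc$ be the image of $G_{\Qp}$, and put
\[
H=\ker\chi,\qquad H^+=\chi^{-1}(\pm1),\qquad\Gc_m=\chi^{-1}(\pm1+p^m\Zp).
\]
Since $p$ is totally ramified in $\Q(\mu_{p^\infty})$, we have $\Gc=HD$.

\subsubsection{}
Modulo $t^j$, the map $\eta$ takes values in a unipotent group over $\Qp$. It therefore extends, Galois-equivariantly, to $U_k$ for large $k$. By hypothesis there is a global cocycle $\xi$ with values in $U_k(E_j)$, for a finite extension $E_j/\Qp$, whose local class is that of $\kappa_z$. It factors through $\Gc$. After changing it by a coboundary, we may assume it restricts to $\kappa_z$ itself.

Collecting the maps $\eta(\xi)\rho_0$ for all $j$, we obtain a continuous semilinear representation
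\[
\varrho\colon\Gc\to\GL_2(\mathbb A),\qquad\mathbb A=\prod_jE_j[t]/(t^j)\supseteq\Lambda .
\]
It has determinant $\chi$, is congruent to $\mat\chi*01$ modulo $t$, and restricts to $\rho_z$ on $D$.

By Schur--Zassenhaus, $D$ contains an involution $\delta$ with $\chi(\delta)=-1$. A change of basis over $\Lambda$ preserving the shape modulo $t$ makes $\varrho(\delta)=\diag(-1,1)$.

\subsubsection{}
The maximal unramified abelian pro-$p$ extension of $\Q(\mu_{p^\infty})$ has finitely generated Galois group, by Ferrero--Washington \cite{FW}. There are finitely many places above $S$, each with procyclic inertia. So $H$ is topologically generated by $H\cap D$ and finitely many further elements $h_i$.

Let $\bfr_1,\cf_1\subseteq\mathbb A$ be the $\Lambda$-modules generated by the entries $b(g)$, respectively $c(g)$, for $g\in D\cup\{h_i\}$. They are finitely generated. Let $R\subseteq\mathbb A$ be the closed $\Lambda$-algebra generated by the $a(h_i)-1$, the $d(h_i)-1$ and $\bfr_1\cf_1$. Put $\bfr=R\bfr_1$ and $\cf=R\cf_1$.

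\begin{Lemma}\label{lem:R}
The ring $R$ is complete, Noetherian and local. It is topologically generated over $\Lambda$ by $\tr\varrho(H^+)$. The entries of $\varrho(\Gc)$ lie in $\mat R\bfr\cf R$, and $R$, $\bfr$, $\cf$ are stable under $\Zp^\times$.
\end{Lemma}

\begin{proof}
The generators lie in $t\mathbb A$, so they are topologically nilpotent, whatever their denominators. Thus $R$ is a quotient of a power series ring over $\Lambda$ in finitely many variables. The set $\mat R\bfr\cf R$ is a compact ring containing $\varrho(D)$ and the $\varrho(h_i)$. As $\varrho$ is multiplicative on $H$, this ring contains $\varrho(H)$, and hence $\varrho(\Gc)=\varrho(H)\varrho(D)$.

For $g\in D$ put $\delta'=g\delta g^{-1}\in D\cap H^+$. The identity $\varrho(\delta')\varrho(g)=\varrho(g)\varrho(\delta)$ gives
\[
(1-a(\delta'))\,b(g)=b(\delta')d(g),\qquad(1+d(\delta'))\,c(g)=-c(\delta')a(g).
\]
The factors in parentheses are units of $\Lambda$. So $\bfr_1$ and $\cf_1$ are generated by entries of $\varrho(H^+)$. For $h,h'\in H^+$, the elements $a(h)$ and $d(h)$ are $\frac12(\tr\varrho(h)\mp\tr\varrho(\delta h))$, and $b(h)c(h')=a(hh')-a(h)a(h')$. This proves the assertion on traces.

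Stability follows from $g(\varrho(h))=\varrho(g)^{-1}\varrho(ghg^{-1})\varrho(g)$, valid for $g\in\Gc$ and $h\in H^+$.
\end{proof}

\subsection{Fixed loci}\label{sec:fixed}

Let $\gamma_m=1+p^m\in\Zp^\times$. Let $I_m\subseteq R$ be the ideal generated by $(\gamma_m-1)R$ and $((\gamma_m-1)\bfr)\cf$. It also contains $\bfr((\gamma_m-1)\cf)$. The ideals $I_m$ tend to zero. It is enough to use fixed generators of $R$, $\bfr$ and $\cf$, so their numbers of generators are bounded.

Modulo $I_m$, the group $\Gc_m$ acts trivially on $R$ and on each factor of a product in $\bfr\cf$. Hence the functions $a(g)$, $d(g)$ and $b(g)c(g')$ form a pseudo-representation of $\Gc_m$ over $R/I_m$ in the sense of Wiles \cite[\S 2.2]{Wil}. A continuous map from $R/I_m$ to the integers $\Oc$ of a local field therefore gives a representation
\[
\rho\colon\Gc_m\to\GL_2(\Oc)
\]
whose trace is the image of $\tr\varrho$. Its determinant is $\chi$ and its residual trace is $1+\omega$.

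Finally, the identity $q^\gamma+q^{-\gamma}-q-q^{-1}=q^{-\gamma}(q^{\gamma+1}-1)(q^{\gamma-1}-1)$ shows that
\begin{equation}\label{eq:fixt}
\gamma_mt-t=(\text{unit})\cdot\Phi_0\Phi_1\cdots\Phi_m .
\end{equation}

\begin{Proposition}\label{prop:finite}
The ring $R/(I_m,p)$ is finite.
\end{Proposition}

\begin{proof}
Otherwise it has a map with infinite image to the integers $\Oc$ of a local field of characteristic $p$. By \eqref{eq:fixt}, $t$ maps to $0$. So the resulting $\rho$ has trace $1+\omega$ on $G_{k_m}$. By Theorem \ref{thm:modularity}(a), $\rho$ becomes reducible on an open subgroup after extending scalars.

The two characters so obtained have finite order on the decomposition groups above $p$, and on inertia elsewhere. By class field theory they have finite order. All eigenvalues of $\rho$ are thus roots of unity, and all traces lie in the finite field of constants of $\Oc$. By Lemma \ref{lem:R} the image of $R$ is finite, a contradiction.
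\end{proof}

\begin{Proposition}\label{prop:global}
The point $z$ has globalizations of arbitrarily large level.
\end{Proposition}

\begin{proof}
Since $\Lambda\subseteq R$, some minimal prime of $R$ meets $\Lambda$ in zero. It is fixed by $\gamma_m$ for large $m$. Let $\overline R$ be the quotient. We apply Lemma \ref{lem:periodic} to $\overline R$. Only condition (3) remains to be checked.

By Lemma \ref{lem:irred}, $\rho_z$ is not triangular. So there are nonzero elements $b_0\in\bfr\cap\Lambda$ and $c_0\in\cf\cap\Lambda$. For $b\in\bfr$, $c\in\cf$ and $\gamma=\gamma_m$,
\[
b_0\,\gamma(c_0)\,(\gamma b-b)\,c=\big(\gamma(bc_0)-bc_0\big)\,b_0c-(\gamma c_0-c_0)\,b_0\,bc .
\]
The right side lies in the ideal generated by $(\gamma-1)R$. So we may take $\lambda_m=b_0\gamma_m(c_0)$.

Fix $n_0$ large and put $f=\Phi_0\cdots\Phi_{n_0}$. For large $m$, the element $f$ is nonzero in $(\overline R/I_m)[1/p]$. This is a finite $\Qp$-algebra by Proposition \ref{prop:finite}. By \eqref{eq:fixt}, it is an algebra over $\Qp\times k_1\times\dots\times k_m$, and $f$ vanishes on the factors up to $k_{n_0}$. So it has a $\Qpb$-point lying over $k_n$ for some $n_0<n\le m$.

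The corresponding representation $\rho$ has the same trace on $G_{k_m}$ as $V_{z,n}\otimes\Qpb$. The latter is irreducible by Lemma \ref{lem:irred}, so $\rho$ is a globalization.
\end{proof}

\section{Applications to Chabauty--Kim}\label{sec:CK}

\subsection{Proof of Theorem \ref{thm:A}}\label{sec:proofA}

By Proposition \ref{prop:global}, it is enough to show that every globalization $\rho$ of large level, of any non-exceptional $z\in X(\Zp)$, has the stated properties.

By Lemma \ref{lem:irred}, $\rho$ is irreducible. Its Hodge--Tate weights are distinct, so it is either strongly irreducible or dihedral. In the dihedral case it is induced from an algebraic Hecke character of a CM field, and it is modular over $F''=F_m$.

Otherwise, Theorem \ref{thm:modularity}(b) makes $\rho$ modular over a totally real Galois extension $F'/F_m$. Let $F''$ be the decomposition field of a place above $p$. The induced place $w$ of $F''$ has completion $k_m$. The extension $F'/F''$ is solvable, so $\rho$ is modular over $F''$.

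In either case the newform is supercuspidal at $w$, by Lemma \ref{lem:irred} and local--global compatibility. It therefore occurs in the Jacobian of a Shimura curve (\cite{Car}). This gives an abelian variety $B/F''$ with real multiplication by the coefficient field of the newform, such that $\rho|G_{F''}$ is a component of $V_p(B)\otimes\Qpb$. Since $V_{z,n}|G_{k_m}$ is semisimple and isotypic over $\Qp$, it is a summand of the Tate module of a power of $B$.\qed

\subsection{Proof of Theorem \ref{thm:B}}

\subsubsection{Integral points}\label{sec:inertia}
Let $z\in X(\Q)$ meet a cusp with multiplicity $e\ge1$ at a prime $\ell\ne p$. A generator of tame inertia at $\ell$ then acts in $\rho_z$ as a conjugate of the $e$th power of the local monodromy at that cusp. On $V_{z,n}$, this is a nontrivial unipotent element for the cusps $0$ and $1$. For the cusp $\infty$, it is nontrivial as soon as $p^n\nmid e$.

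If $z\in X(\Z[1/S])$, then $V_{z,n}$ is itself a globalization, with Hecke field $F_n$. The point $1/2$ is exceptional. For any other $z$, some prime divides the numerator of $z$ or of $1-z$, so $V_{z,n}$ is not dihedral. This proves one direction.

For the converse, suppose that $z$ has globalizations $\rho$ as in the theorem, for infinitely many $n$.

\subsubsection{The point $z$ is algebraic}
Let $B$ be as in \S\ref{sec:proofA}. Let $M\subseteq\Qpb$ be generated by $F_n$ and the coefficient field of the newform. By hypothesis $M_p=M\otimes\Qp$ is a field. Extend the real multiplications of $A_{z,n}$ and $B$ to $M$ by tensor product. This gives abelian varieties $A_1,B_1$ with
\[
V_p(A_1)\simeq V_p(B_1)\quad\text{as }M_p[G_{k_m}]\text{-modules}.
\]

Both acquire good reduction over a finite Galois extension $k'/k_m$. Let $\mathbf H$ be the space of $M$-linear quasi-homomorphisms between their special fibres that commute with the descent data for $k'/k_m$. By Tate's theorem over finite fields,
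\[
\mathbf H\otimes\Q_2=\Hom_{M,G_{k_m}}(V_2A_1,V_2B_1).
\]
So $\dim_M\mathbf H\le1$ by Lemma \ref{lem:irred}.

By Tate's theorem on $p$-divisible groups, the isomorphism of $p$-adic Tate modules comes from a quasi-isogeny of $p$-divisible groups over $\Oc_{k'}$. By the $p$-part of Tate's theorem over finite fields, its reduction lies in $\mathbf H\otimes\Qp$. After multiplication by an element of $M_p^\times$, it lies in $\mathbf H$. By the Serre--Tate theorem and formal GAGA, $A_1$ and $B_1$ are $M$-linearly isogenous over $k'$.

So $A_{z,n}$ is isogenous to a factor of an abelian variety over $\overline\Q$, and is itself defined over $\overline\Q$. The family is not isotrivial, so $z$ is algebraic. The isogeny is then defined over $\overline\Q$ as well.

\subsubsection{Comparing conjugates}
The representations $\rho$ and $V_{z,n}$ now agree on an open subgroup. Since $\rho$ is strongly irreducible, on $G_{F_m(z)}$ they differ by a character. Comparing determinants and residual traces shows that this character is $1$ or $\omega$. After twisting $\rho$, we may assume it is $1$.

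The field $\Q(z)\subseteq\Qp$ is linearly disjoint from $\Q(\mu_{p^\infty})$. So every conjugate $z'$ of $z$ is obtained from an element of $G_{\Q(\mu_{p^\infty})}$, and
\begin{equation}\label{eq:conj}
V_{z',n}\simeq V_{z,n}\quad\text{on }G_{F_m(z,z')}
\end{equation}
for infinitely many $n$, with $m$ depending on $n$. We draw two consequences.

First, by Faltings' isogeny theorem, \eqref{eq:conj} also holds for the $2$-adic representations. Let $\phi'$ correspond to $z'$. By \ref{sec:twotorsion}, $[\phi']=\pm[\phi]$. Hence
\begin{equation}\label{eq:phi}
\phi'\phi^{\mp1}\text{ is a root of unity.}
\end{equation}

Second, a nonzero element of $\Lambda$ has only finitely many zeros. So
\begin{equation}\label{eq:traces}
\tr\rho_{z'}(h)=\tr\rho_z(h)\qquad\text{for }h\in G_{\Q(z,z')}\text{ with }\chi(h)=\pm1 .
\end{equation}
By \eqref{eq:first}, the functions $[z][1-z]$ and $[z'][1-z']$ coincide. By Kummer theory, the products $z\cdot(1-z)$ and $z'\cdot(1-z')$ are equal in the symmetric square of $\overline\Q^\times\otimes\Q$. In particular
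\begin{equation}\label{eq:logs}
\log|z|\,\log|1-z|=\log|z'|\,\log|1-z'| .
\end{equation}

\subsubsection{The point $z$ has degree at most two}
Write $\phi=|\phi|e^{i\vartheta}$. From $4z=-(\phi-1)^2/\phi$ and $4(1-z)=(\phi+1)^2/\phi$ we get
\begin{equation}\label{eq:ellipse}
|z|+|1-z|=\tfrac12(|\phi|+|\phi|^{-1}),\qquad|1-z|-|z|=\cos\vartheta .
\end{equation}
By \eqref{eq:phi}, the sum $c=|z|+|1-z|\ge1$ is the same for all conjugates.

The function $\log r\,\log(c-r)$ is strictly increasing on $(0,c/2]$, because $(c-r)\log(c-r)>r\log r$ for $r<c/2$. For $r\ge1/\mathrm e$ this inequality holds by monotonicity of $x\log x$. For $r<1/\mathrm e$ we have $(c-r)\log(c-r)\ge(1-r)\log(1-r)\ge-r>r\log r$. So \eqref{eq:logs} gives $\{|z'|,|1-z'|\}=\{|z|,|1-z|\}$, that is,
\[
z'\in\{z,\ \bar z,\ 1-z,\ 1-\bar z\}.
\]

If $1-z$ were a conjugate of $z$, then \eqref{eq:conj} and Proposition \ref{prop:geometric} would give $V_{z,n}\simeq V_{z,n}\otimes\omega$ on $G_{F_m(z)}$. The character $\omega$ is nontrivial on this group, so this contradicts strong irreducibility. Hence either $z$ is rational, or $z$ is imaginary quadratic with $\bar z\ne1-z$.

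\subsubsection{The point $z$ is rational}
Suppose that $L=\Q(z)$ is imaginary quadratic. Choose $g\in G_L$ with $\chi(g)=-1$. Let $e_-$ be the spectral projector of $\rho_z(g)$ for the eigenvalue congruent to $-1$. For $h,h'\in G_{L(\mu_{p^\infty})}$, the element
\[
\tr\big(e_-\rho_z(h)(1-e_-)\rho_z(h')\big)
\]
is determined by the traces in \eqref{eq:traces}. By \eqref{eq:first}, its coefficient of $t$ is $\pm[z](h)[1-z](h')$. So $z\otimes(1-z)$ is fixed by complex conjugation in $(L^\times\otimes\Q)^{\otimes2}$.

If neither $z$ nor $1-z$ is a root of unity, conjugation multiplies both of their classes by the same sign. The sign $-1$ would give $|z|=|1-z|=1$ and $\bar z=1-z$. So $z/\bar z$ and $(1-z)/(1-\bar z)$ are roots of unity in $L$. The same is true if $z$ or $1-z$ is a root of unity.

The triangle $0,1,z$ therefore has unequal angles at $0$ and $1$, both multiples of $\pi/4$ or both multiples of $\pi/6$. The possibilities are:
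\[
\begin{array}{c|ccccc}
\text{angles}&\frac\pi4,\frac\pi2&\frac\pi6,\frac\pi3&\frac\pi6,\frac\pi2&\frac\pi6,\frac{2\pi}3&\frac\pi3,\frac\pi2\\[3pt]\hline
2\big||1-z|-|z|\big|\rule{0pt}{14pt}&2\sqrt2-2&\sqrt3-1&2/\sqrt3&2\sqrt3-2&4-2\sqrt3
\end{array}
\]
None of these numbers is an algebraic integer with all conjugates in $[-2,2]$. On the other hand, $|\phi|\ne1$ since $z$ is not real. So \eqref{eq:phi} with $\phi'=\bar\phi$ says that $\vartheta\in\pi\Q$, and $2\cos\vartheta$ is such an integer. This contradicts \eqref{eq:ellipse}. Hence $z\in\Q$.

Finally, $V_{z,n}$ is unramified outside $T$ for infinitely many $n$. By \ref{sec:inertia}, $z$ meets no cusp outside $T$. Since $z\in X(\Zp)$, we conclude that $z\in X(\Z[1/S])$.\qed

\subsection{Conclusion}

Both $X(\Zp)_{S,\infty}$ and $X(\Z[1/S])$ are stable under $z\mapsto1/z$, so their equality can be tested on non-exceptional points. The Corollary of the introduction now follows from Theorems \ref{thm:A} and \ref{thm:B}.

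Thus every non-exceptional point of the Chabauty--Kim locus is accounted for by abelian varieties over number fields. What separates it from being a solution of the $S$-unit equation is a question about the endomorphism algebras of those varieties.

\end{document}
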